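\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Sph}{\mathbb S}
\newcommand{\K}{\mathrm K}
\newcommand{\bK}{\mathbf K}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\Ktop}{\mathrm K^{\mathrm{top}}}
\newcommand{\Hg}{\mathrm H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
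\newcommand{\cK}{\mathcal K}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fN}{\mathfrak N}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\title[K-theory and the homology of inertia groupoids]{Isomorphisms in K-theory from the homology of inertia groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a proper \'etale correspondence of finite-dimensional Hausdorff \'etale groupoids induces an isomorphism in topological K-theory whenever it induces isomorphisms in the homology of the inertia groupoids. This removes both torsion-freeness and ampleness from a theorem of Miller. The proof computes topological K-theory rationally and modulo each prime. The rational computation proves the revised HK conjecture of Deeley and Willett for Hausdorff groupoids.
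\end{abstract}

\maketitle

\section{Introduction}

The homology $\Hg_*(G)$ of an \'etale groupoid $G$ \cite{CM00} is usually easier to compute than the K-theory of its reduced $\mathrm C^*$-algebra. Matui's HK conjecture \cite{Mat16} proposed a direct formula for the second in terms of the first. The formula fails in general, and torsion in the isotropy is one reason \cite{Sca20}. For ample groupoids with torsion-free isotropy there is nevertheless a spectral sequence from $\Hg_*(G)$ to the topological K-theory $\Ktop_*(G)$, due to Proietti and Yamashita \cite{PY22}. The Baum--Connes conjecture, valid for example for amenable groupoids \cite{Tu99}, identifies $\Ktop_*(G)$ with $\K_*(C^*_r(G))$.

Miller \cite{Mil24} made this spectral sequence functorial. He deduced that a proper \'etale correspondence $\Omega\colon G\to H$ of Hausdorff \emph{ample} groupoids with \emph{torsion-free} isotropy induces an isomorphism in topological K-theory if it does so in homology. For other groupoids his criterion is stated in terms of abstract derived functors on the Kasparov category. Li and Miller \cite{LM26} have since removed torsion-freeness from his main application, the K-theory formula for inverse semigroups, by analysing such derived functors for the particular correspondences involved.

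We give a criterion for arbitrary proper correspondences which allows torsion, does not require ampleness, and involves only ordinary groupoid homology. For $n\geq1$, let $G$ act by conjugation on
\[T_nG=\{g\in G\mid r(g)=s(g),\ g^n\in G^0\},\]
and call $I_nG=G\ltimes T_nG$ the \emph{$n$th inertia groupoid}. A proper \'etale correspondence $\Omega\colon G\to H$ induces a proper \'etale correspondence $I_n\Omega\colon I_nG\to I_nH$, consisting of the triples $(g,\omega,h)$ with $g\omega=\omega h$.

\begin{thmx}[see Corollary \ref{cor:main}]\label{thmA}
Let $G$ and $H$ be second countable Hausdorff \'etale groupoids whose unit spaces have finite covering dimension, and let $\Omega\colon G\to H$ be a proper second countable Hausdorff \'etale correspondence. Suppose that
\[\Hg_*(I_n\Omega)\colon \Hg_*(I_nG)\to\Hg_*(I_nH)\]
is an isomorphism for every $n\geq1$. Then $\Ktop_*(\Omega)\colon\Ktop_*(G)\to\Ktop_*(H)$ is an isomorphism. If $G$ and $H$ satisfy the Baum--Connes conjecture, it follows that $\K_*(C^*_r(G))\cong\K_*(C^*_r(H))$.
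\end{thmx}

If the isotropy is torsion-free then $I_n\Omega=\Omega$ for all $n$. Thus \cite[Theorem A]{Mil24} is the torsion-free, zero-dimensional case. The hypothesis for $n=1$ alone does not suffice, and finite dimensionality cannot be omitted (Examples \ref{ex:torsion} and \ref{ex:dimension}).

Theorem \ref{thmA} follows from two computations of topological K-theory, which hold in any dimension. Write $IG=\bigcup_nI_nG$, and let $\Lambda_0\subseteq\CC$ be the field generated by all roots of unity.

\begin{thmx}[see Theorem \ref{thm:character}]\label{thmB}
For every second countable Hausdorff \'etale groupoid $G$ there is an isomorphism
\[\Ktop_j(G)\otimes\Lambda_0\cong\bigoplus_{i\in\Z}\Hg_{j+2i}(IG;\Lambda_0),\]
natural with respect to proper \'etale correspondences.
\end{thmx}

For discrete groups and their actions, Chern characters of this kind are due to Baum and Connes \cite{BC88}, L\"uck \cite{Luc02} and Raven \cite{Rav04}. Proietti and Yamashita \cite{PY25} constructed one for torsion-free ample groupoids. The next statement was conjectured by Deeley and Willett under a finiteness assumption on the dimension \cite[Conjecture 3.6]{DW24}. They proved it for transformation groupoids of group actions.

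\begin{corx}[see Corollary \ref{cor:HK}]
If a second countable Hausdorff \'etale groupoid $G$ satisfies the Baum--Connes conjecture, then
\[\K_j(C^*_r(G))\otimes\CC\cong\bigoplus_{i\in\Z}\Hg_{j+2i}(IG;\CC).\]
\end{corx}

For an integral conclusion we also need a character modulo each prime $p$. We attach to $G$ a spectrum $\Sph(G)$ whose homology is $\Hg_*(G)$. For ample groupoids, a spectrum with this property was constructed differently by Li \cite{Li25}. Put $I_{p'}G=\bigcup_{p\nmid n}I_nG$, and let $\Lambda_p$ be obtained from $\Z_{(p)}$ by adjoining the roots of unity of order prime to $p$.

\begin{thmx}[see Theorem \ref{thm:character}]\label{thmD}
For every second countable Hausdorff \'etale groupoid $G$ and every prime $p$ there is an isomorphism
\[\Ktop_*(G;\Z/p)\otimes\Lambda_p\cong\pi_*\bigl(\KU/p\otimes\Sph(I_{p'}G)\bigr)\otimes\Lambda_p,\]
natural with respect to proper \'etale correspondences.
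\end{thmx}

Together, Theorems \ref{thmB} and \ref{thmD} give a necessary and sufficient condition for $\Ktop_*(\Omega)$ to be invertible (Theorem \ref{thm:criterion}).

The two theorems have a common proof. We probe $G$ by \'etale correspondences from finite cyclic groups, which we call charts, and form the colimit of the K-theory spectra of the resulting crossed products. This combines the assembly maps of Davis and L\"uck \cite{DL98} with the embedding categories of Crainic and Moerdijk \cite{CM04}. The dual action singles out a summand of the homotopy groups of the colimit. By the argument of Segal's localisation theorem \cite{Seg68}, this summand sees only the inertia groupoid. A cofinality argument reduces its comparison with $\Ktop_*(G)$ to finite groups, where Artin and Brauer induction apply. Reductions to cyclic subgroups in equivariant K-theory appear in \cite{MM04,MN24}, and for finite groups Theorem \ref{thmD} is closely related to Kuhn's computation \cite{Kuh87}.

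\section{Topological K-theory and \'etale correspondences}

From now on all spaces, groupoids and correspondences are second countable, locally compact and Hausdorff. Groupoids are \'etale, $\mathrm C^*$-algebras are separable and crossed products are full. Colimits of spectra and of homotopy types are homotopy colimits. We fix a functor $\bK$ from $\mathrm C^*$-algebras to spectra with $\pi_*\bK=\K_*$ and $\bK(\CC)=\KU$ which takes extensions to fibre sequences, see \cite{Joa03,LN18}.

An \emph{\'etale correspondence} $\Omega\colon G\to H$ is a space with commuting left $G$- and right $H$-actions, where the right action is free and proper and its anchor $\sigma$ is a local homeomorphism. The left anchor is denoted $\rho$, and $\Omega$ is \emph{proper} if $\Omega/H\to G^0$ is a proper map. Morita equivalences are examples. So is the \emph{action correspondence} $G\to G\ltimes Y$ of a $G$-space $Y$, whose bispace is $G\ltimes Y$.

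We use the following constructions from \cite[Sections 4--7]{Mil23a}. An $H$-algebra $B$ induces a $G$-algebra $\Ind_\Omega B$, consisting of the $H$-equivariant sections of $\sigma^*B$ which vanish at infinity on $\Omega/H$. This extends to a triangulated functor $\KK^H\to\KK^G$. The compactly supported sections of $\sigma^*B$ complete to a Hilbert $H\ltimes B$-module $\Omega\ltimes B$, on which $G\ltimes\Ind_\Omega B$ acts by compact operators. Hence there is a map
\[\alpha_\Omega\colon\K_*(G\ltimes\Ind_\Omega B)\to\K_*(H\ltimes B).\]
For a correspondence $X$ into $G$ there are compatible isomorphisms
\begin{equation}\label{eq:composition}
\begin{aligned}
\Ind_X\Ind_\Omega B&\cong\Ind_{X\times_G\Omega}B,\\
(X\ltimes\Ind_\Omega B)\otimes_{G\ltimes\Ind_\Omega B}(\Omega\ltimes B)&\cong(X\times_G\Omega)\ltimes B.
\end{aligned}
\end{equation}
They are given by formulas on sections, and commute with extension by zero along open equivariant inclusions of $X$.

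Let $\fP_G\subseteq\KK^G$ be the localising subcategory generated by the proper algebras. Let $\fN_G$ consist of the algebras whose restriction to every proper open subgroupoid $P$ is zero in $\KK^P$. We need four known results.
\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} Every $A\in\KK^G$ receives a natural morphism $d_A\colon LA\to A$ with $LA\in\fP_G$ and cone in $\fN_G$, and $\Ktop_*(G;A)\cong\K_*(G\ltimes LA)$. See \cite[Theorems B and C]{BP24} and \cite[Section 2]{Mil24}.
\item\label{K2} The localising subcategory $\fP_G$ is generated by the algebras $\Ind_{G_U}B$. Here $F$ is a finite group, $F\ltimes U\subseteq G$ is an open subgroupoid, $B$ is an $F\ltimes U$-algebra, and $G_U=s^{-1}(U)$ is viewed as a correspondence $G\to F\ltimes U$. See \cite[Theorem B and Remark 2.1]{BP24} and \cite[Section 3]{Mil24}.
\item\label{K3} Every \'etale correspondence $\Omega\colon G\to H$ satisfies $\Ind_\Omega(\fN_H)\subseteq\fN_G$ \cite[Section 3]{Mil24}.
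\item\label{K4} A stable, homotopy invariant, split exact functor from $G$-algebras to an additive category factors uniquely through $\KK^G$ \cite[Proposition A.4]{PY22}. Applied to an arrow category, this shows that natural transformations between such functors are natural on $\KK^G$.
\end{enumerate}

Let $\Omega$ be proper, and put $A=C_0(G^0)$ and $B=C_0(H^0)$. Pulling back functions gives $f_\Omega\colon A\to\Ind_\Omega B$. By \ref{K1} and \ref{K3} there is a unique $\tilde f_\Omega\in\KK^G(LA,\Ind_\Omega LB)$ with
\begin{equation}\label{eq:lift}
\Ind_\Omega(d_B)\circ\tilde f_\Omega=f_\Omega\circ d_A.
\end{equation}
Miller's map $\Ktop_*(\Omega)$ is induced by the class
\[\kappa_\Omega=[\Omega\ltimes LB]\circ(G\ltimes\tilde f_\Omega)\in\KK(G\ltimes LA,H\ltimes LB).\]

Throughout, $p$ is a prime or $0$. Let $N_p$ be the set of positive integers not divisible by $p$, directed by divisibility. The ring $\Lambda_p\subseteq\CC$ is generated by $1/n$ and the group $\mu_n$ of $n$th roots of unity, for $n\in N_p$. It is faithfully flat over $\Z_{(p)}$, where $\Z_{(0)}=\Q$. Put $A_0=A$, and $A_p=A\otimes\mathcal O_{p+1}$ for $p>0$. In the latter case $A_p$ is a cone of $p\cdot\id_A$, the groups $\K_*(A_p)$ are killed by $p^2$, and $\bK(\CC_p)\simeq\KU/p$. We set
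\[\Ktop_*(G;\Z/p)=\K_*\bigl(G\ltimes(LC_0(G^0))_p\bigr),\]
on which $\Omega$ acts through $\kappa_\Omega\otimes\id$.

\section{Inertia groupoids and categories of charts}

The isotropy of $G$ is closed in $G$, and $G^0$ is clopen. Hence each $T_nG$ is clopen in the isotropy. Put $T_{p'}G=\bigcup_{n\in N_p}T_nG$ and $I_{p'}G=G\ltimes T_{p'}G$, so that $I_{0'}G=IG$. The covering dimension of each of these unit spaces is at most that of $G^0$. For $\star=n$ or $\star=p'$, define
\[I_\star\Omega=\{(g,\omega,h)\in T_\star G\times\Omega\times T_\star H\mid g\omega=\omega h\},\]
with anchors $g$ and $h$ and actions $k(g,\omega,h)l=(kgk^{-1},k\omega l,l^{-1}hl)$.

\begin{lem}\label{lem:inertia}
If $\Omega\colon G\to H$ is an \'etale correspondence, then so is $I_\star\Omega\colon I_\star G\to I_\star H$. It is proper if $\Omega$ is.
\end{lem}
\begin{proof}
The right action inherits freeness and properness from $\Omega$. Fix $(g,\omega,h)$ and let $h'\in T_\star H$ be close to $h$. There are unique $\omega'$ near $\omega$ and $g'\in G$ near $g$ with $\sigma(\omega')=r(h')$ and $s(g')=\rho(\omega')$, and they depend continuously on $h'$. The points $g'\omega'$ and $\omega'h'$ are near $g\omega$ and have the same image under $\sigma$, so they coincide. Thus $r(g')=s(g')$. If $g^m$ is a unit, then so is the nearby element $g'^m$. This shows that the right anchor is a local homeomorphism.

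The quotient of $I_\star\Omega$ by the right action is the closed subset $\{(g,z)\mid gz=z\}$ of $T_\star G\times_{G^0}\Omega/H$. This gives the last claim.
\end{proof}

Let $C_n$ be the cyclic group of order $n$ with generator $t$.

\begin{defn}[Charts]
An \emph{$n$-chart} of $G$ is an \'etale correspondence $X\colon C_n\to G$, possibly empty. The $n$-charts and their injective continuous equivariant maps form an essentially small category $\cB_n(G)$. We put
\[\bar X=C_n\backslash X/G,\qquad \hat X=\{x\in X\mid tx\in xG\},\]
and define $\hat\sigma\colon\hat X\to T_nG$ by $tx=x\hat\sigma(x)$.
\end{defn}

Morphisms of charts are open embeddings, because they commute with $\sigma$. So the slice category over $X$ is equivalent to the poset of open subsets of $\bar X$, and $\cB_n(G)$ has pullbacks given by intersection. For $m\mid n$ we regard $\cB_m(G)$ as a full subcategory of $\cB_n(G)$.

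The space $\hat X$ is the part of $I_nX$ lying over $t$. By Lemma \ref{lem:inertia} it is a $1$-chart of $I_nG$, and its orbit space $\hat X/G$ is the fixed set of $t$ in $X/G$. For $\Omega\colon G\to H$ there is a natural isomorphism
\begin{equation}\label{eq:hat}
\hat X\times_{I_nG}I_n\Omega\cong\widehat{X\times_G\Omega},\qquad[x,(g,\omega,h)]\mapsto[x,\omega].
\end{equation}
Indeed, $[tx,\omega]=[x,\omega h]$ holds exactly when some $g$, necessarily unique, satisfies $tx=xg$ and $g\omega=\omega h$. The map is therefore a continuous bijection between spaces \'etale over $T_nH$.

\begin{lem}\label{lem:germs}
For $g\in T_nG$, the category of pairs $(X,x)$ with $X\in\cB_n(G)$, $x\in\hat X$ and $\hat\sigma(x)=g$ is cofiltered.
\end{lem}
\begin{proof}
Choose an open bisection $V\ni g$ so small that $U=V^n$ lies in $G^0$. Then $W=VU=UV$ is a bisection containing $g$, with range and source $U$ and with $W^n=U$. Left multiplication by $W$ makes $r^{-1}(U)$ a chart in which $\hat\sigma(s(g))=g$. So the category is nonempty.

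Given $(X,x)$ and $(X',x')$, equip $Z=X\times_{G^0}X'$ with the diagonal actions and put $z=(x,x')$. Then $tz=zg$. The maps from $Z/G$ to $X/G$ and $X'/G$ are local homeomorphisms, so both are injective on some $t$-invariant open neighbourhood of the fixed point $zG$. By freeness, the corresponding subchart of $Z$ embeds in both $X$ and $X'$.

Finally, two morphisms which agree at $x$ agree on an open invariant set containing $x$, since $\sigma$ is a local homeomorphism.
\end{proof}

A \emph{cosheaf} on a space $T$ is a functor $D$ from the open subsets of $T$ to a cocomplete stable $\infty$-category which takes covering sieves to colimits. Equivalently, $D(\emptyset)=0$, Mayer--Vietoris squares are pushouts, and $D$ preserves directed unions. The formula $D(P)=\colim_{U\to P}D(U)$ extends $D$ to a colimit-preserving functor on presheaves of homotopy types, and this extension factors through sheafification. A functor on $\cB_n(G)$ is called a cosheaf if it restricts to one on each $\bar X$.

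\begin{lem}\label{lem:descent}
Let $D$ be a cosheaf on $T$ and let $O\subseteq T$ be open. Let $P$ be a presheaf of $1$-truncated homotopy types whose stalks outside $O$ are contractible. Then the cofibre of $D(P)\to D(T)$ is generated under colimits by the objects $D(U)$ with $U\subseteq O$.
\end{lem}
\begin{proof}
Sheafify $P$, which keeps it $1$-truncated, and form the pushout of sheaves $R=P\sqcup_{P\times O}O$. The restriction of $R$ to $O$ is terminal. Its restriction to $T\setminus O$ agrees with that of $P$. This is a truncated sheaf with contractible stalks, so it too is terminal. Restriction to an open set and to its complement jointly detect equivalences \cite[Section 7.3.2]{HTT}, so $R$ is terminal. The cofibre in question is thus the cofibre of $D(P\times O)\to D(O)$. Both terms are colimits of objects $D(U)$ with $U\subseteq O$.
\end{proof}

The truncation hypothesis is what lets us work in arbitrary dimension. It will be checked as follows. If a category has pullbacks and all its arrows are monic, then its arrows admit a calculus of right fractions. Its classifying space is then $1$-truncated \cite[Section 7]{DK80}.

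\begin{prop}[Local cofinality]\label{prop:cofinal}
Let $\cA$ be an essentially small category with pullbacks whose arrows are monic, and let $\varphi\colon\cA\to\cB_n(G)$ preserve pullbacks. Suppose that for each $g\in T_nG$ the category
\[\cA_g=\{(a,x)\mid a\in\cA,\ x\in\widehat{\varphi(a)},\ \hat\sigma(x)=g\}\]
has contractible classifying space. Then for every cosheaf $D$ on $\cB_n(G)$, the cofibre of
\[\colim_{\cA}D\varphi\to\colim_{\cB_n(G)}D\]
is generated under colimits by the objects $D(X)$ with $\hat X=\emptyset$. In particular, this map is an equivalence if $n=1$.
\end{prop}
\begin{proof}
Extend $D$ by colimits to presheaves on $\cB_n(G)$, and put $P=\colim_a\Hom(-,\varphi(a))$. The map in the statement is $D(P)\to D(*)$. The terminal presheaf is the colimit of all representable ones, so this map is the colimit over $X$ of the maps $D(P\times X)\to D(X)$. Presheaves over $X$ are presheaves on $\bar X$, and $P\times X$ corresponds to the restriction of $P$ to the subcharts of $X$.

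We apply Lemma \ref{lem:descent} on $\bar X$, with $O$ the complement of the image of $\hat X$. The value $P(Z)$ is the classifying space of the comma category $Z\downarrow\varphi$. This category has pullbacks and monic arrows, so $P(Z)$ is $1$-truncated. Let $x\in\hat X$ and $g=\hat\sigma(x)$. For every chart $Y$, Lemma \ref{lem:germs} shows that evaluation at $x$ is a bijection
\[\colim_{x\in Z\subseteq X}\Hom(Z,Y)\to\{y\in\hat Y\mid\hat\sigma(y)=g\}.\]
Taking the colimit over $Y=\varphi(a)$ identifies the stalk of $P$ at the image of $x$ with the classifying space of $\cA_g$, which is contractible.
\end{proof}

\section{The stable homotopy type of an \'etale groupoid}

By a \emph{theory} we mean a homotopy invariant functor $E$ from commutative $\mathrm C^*$-algebras to spectra which takes extensions to fibre sequences and preserves sequential colimits. We write $E(Z)$ for $E(C_0(Z))$. It is covariant for open embeddings and contravariant for proper maps, and it is a cosheaf on each space.

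Compactly supported stable cohomotopy is the theory
\[\Sph_c(Z)=\colim_k\Sigma^{-k}\Sigma^\infty\Map_*(Z^+,S^k).\]
It is exact and continuous because spheres are absolute neighbourhood retracts. If $\dim Z\leq d$, then $[S^j\wedge Z^+,S^k]$ is trivial for $j+d<k$, so $\Sph_c(Z)$ is $(-d)$-connective.

The next lemma is a form of the known uniqueness of \v Cech cohomology theories; compare \cite{KNP,AMN26}.

\begin{lem}\label{lem:unique}
For every theory $E$ there is a natural equivalence $E(\mathrm{pt})\otimes\Sph_c\simeq E$.
\end{lem}
\begin{proof}
Both sides factor through the $\infty$-category of pointed compact metrisable spaces with their usual mapping spaces, since this is the localisation at the homotopy equivalences \cite[Proposition 1.3.4.7]{HA}. On finite polyhedra they are reduced and excisive and have the same value at $S^0$, so they are equivalent there \cite[Section 1.4.2]{HA}. The functor $\Sph_c$ is built by colimits and shifts from functors represented by polyhedra. Hence $E(\mathrm{pt})\otimes\Sph_c$ is left Kan extended from finite polyhedra, and the equivalence extends to a natural map $E(\mathrm{pt})\otimes\Sph_c\to E$. Every pointed compact metrisable space is the inverse limit of a sequence of pointed finite polyhedra, so the map is an equivalence by continuity.
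\end{proof}

\begin{defn}[Stable homotopy type]
For an \'etale groupoid $G$, put
\[\Sph(G)=\colim_{X\in\cB_1(G)}\Sph_c(X/G).\]
For a proper correspondence $\Omega\colon G\to H$, the functor $X\mapsto X\times_G\Omega$ and the proper maps $(X\times_G\Omega)/H\to X/G$ define $\Sph(\Omega)\colon\Sph(G)\to\Sph(H)$.
\end{defn}

For a commutative ring $R$, let $E_R(Z)$ be the complex of compactly supported sections of the Alexander--Spanier resolution of the constant sheaf $R$, viewed as a spectrum. This is a theory, and summation over fibres makes it covariant for local homeomorphisms. The groupoid homology $\Hg_*(G;R)$ is the homology of the direct sum total complex of $E_R(G^{(\bullet)})$, where $G^{(\bullet)}$ is the nerve. Equivalently, it is $\pi_*|E_R(G^{(\bullet)})|$. In finite cohomological dimension, truncating the resolution recovers the definition in \cite{CM00}. For ample groupoids one recovers Matui's complex $R[G^{(\bullet)}]$.

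\begin{prop}\label{prop:homology}
There is an isomorphism $\pi_*(HR\otimes\Sph(G))\cong\Hg_*(G;R)$. If $\Omega$ is a proper correspondence of ample groupoids, then $\Sph(\Omega)$ induces the map $\Hg_*(\Omega)$ of \cite{Mil23b}.
\end{prop}
\begin{proof}
By Lemma \ref{lem:unique}, $HR\otimes\Sph(G)\simeq\colim_XE_R(X/G)$. The nerve $X_s=X\times_{G^0}G^{(s)}$ of the action on $X$ has \'etale maps to $X/G$ and to $G^{(s)}$. It suffices to show that
\[|E_R(X_\bullet)|\to E_R(X/G)\qquad\text{and}\qquad\colim_XE_R(X_s)\to E_R(G^{(s)})\]
are equivalences, for fixed $X$ and fixed $s$ respectively.

If $W\to T$ is \'etale, the images of local sections form a covering sieve of $W$. So $E_R(W)$ is the value of the cosheaf $E_R$ on $T$ at the presheaf of sections of $W$. We may therefore use Lemma \ref{lem:descent} with $O=\emptyset$. In the first case, $X_\bullet$ is the \v Cech nerve of $X\to X/G$. The colimit presheaf is contractible on open sets admitting a section and empty on the others, so the lemma applies. In the second case, the colimit presheaf sends $U\subseteq G^{(s)}$ to the classifying space of the category of charts $X$ with a lift $U\to X$ of $U\to G^0$. This category has pullbacks and monic arrows, and the stalks are contractible by Lemma \ref{lem:germs}. So the lemma applies again.

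Now let $G$ and $H$ be ample. Each $1$-chart is a disjoint union of spaces $r^{-1}(U)$ with $U$ compact open. Hence
\[B_k(G)=\bigoplus_{X_0\to\dots\to X_k}\Z[X_0],\]
summed over chains in a small model of $\cB_1(G)$, is a projective right $G$-module. The bar complex $B_\bullet(G)$ resolves $\Z[G^0]$, as one sees on stalks using Lemma \ref{lem:germs}. The complex $B_\bullet(G)\otimes_G\Z[G^0]$ computes $H\Z\otimes\Sph(G)$. Composition with $\Omega$ gives a chain map $B_\bullet(G)\otimes_G\Z[\Omega]\to B_\bullet(H)$ lying over
\[\delta_\Omega=\sigma_*\colon\Z[G^0]\otimes_G\Z[\Omega]\to\Z[H^0].\]
Choose projective resolutions $P_\bullet\to\Z[G^0]$ and $Q_\bullet\to\Z[H^0]$ of left modules, and lift the pullback $\Z[G^0]\to\Z[\Omega/H]$ to $P_\bullet\to\Z[\Omega]\otimes_HQ_\bullet$. We obtain a map of double complexes
\[B_\bullet(G)\otimes_GP_\bullet\to B_\bullet(H)\otimes_HQ_\bullet.\]
Augmenting $P_\bullet$ and $Q_\bullet$ gives the map induced by $\Sph(\Omega)$. Augmenting the bar complexes gives the lift followed by $\delta_\Omega$, which induces $\Hg_*(\Omega)$ \cite[Theorem 3.5]{Mil23b}.
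\end{proof}

For general \'etale groupoids we accordingly write $\Hg_*(\Omega;R)$ for the map induced by $\Sph(\Omega)$.

\begin{prop}\label{prop:inertia}
There are equivalences
\[\colim_{X\in\cB_n(G)}\Sph_c(\hat X/G)\simeq\Sph(I_nG),\qquad\colim_{n\in N_p}\Sph(I_nG)\simeq\Sph(I_{p'}G),\]
natural for proper correspondences. The first is compatible with divisibility of $n$.
\end{prop}
\begin{proof}
Apply Proposition \ref{prop:cofinal} to the functor $X\mapsto\hat X$, first from $\cB_n(G)$ to $\cB_1(I_nG)$ and then from $\bigcup_{n\in N_p}\cB_n(G)$ to $\cB_1(I_{p'}G)$. In both cases the categories $\cA_g$ are cofiltered by Lemma \ref{lem:germs}. A colimit over a directed union of categories is the directed colimit of the colimits over them, which gives the second equivalence. Naturality follows from \eqref{eq:hat}.
\end{proof}

\section{The cyclic assembly map}

Fix $p$, write $\Lambda=\Lambda_p$ and let $n\in N_p$. The dual action of $\zeta\in\mu_n$ on a crossed product $C_n\ltimes B$ is $\beta_\zeta(bt^k)=\zeta^kbt^k$. For an abelian group $M$ with an action $\beta$ of $\mu_n$, put
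\[M^\delta=\{x\in M\otimes\Lambda\mid\beta_\zeta x=\zeta x\text{ for all }\zeta\in\mu_n\}.\]
This is the image of the idempotent $\frac1n\sum_\zeta\zeta^{-1}\beta_\zeta$. So $M\mapsto M^\delta$ is exact and preserves direct sums. In particular, the spectra $E$ with $\mu_n$-action and $(\pi_*E)^\delta=0$ are closed under colimits.

For a $G$-algebra $A$ and an $n$-chart $X$, put
\[D_A(X)=\bK(C_n\ltimes\Ind_XA).\]
The crossed product is a $C_0(\bar X)$-algebra, and subcharts give its ideals over open sets. Exactness and continuity of K-theory make $D_A$ a cosheaf of spectra with $\mu_n$-action.

\begin{lem}\label{lem:localisation}
If $\hat X=\emptyset$, then $(\pi_*D_A(X))^\delta=0$. Consequently, for $D=D_A$ the map in Proposition \ref{prop:cofinal} induces an isomorphism on $(\pi_*-)^\delta$.
\end{lem}
\begin{proof}
Every stabiliser in $X/G$ is a proper subgroup of $C_n$. By the cosheaf property we may assume that there is an equivariant map $X/G\to C_n/C'$ with $C'\neq C_n$. Then for some $1\neq\zeta\in\mu_n$ there is a continuous unitary function $u$ on $X/G$ with $u(tz)=\zeta u(z)$. Conjugation by the multiplier $u$ is $\beta_\zeta$, so $\beta_\zeta$ acts trivially on K-theory. Thus $1-\zeta$ annihilates $(\pi_*D_A(X))^\delta$. It divides $n$ in $\Lambda$ and is therefore a unit.
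\end{proof}

\begin{lem}\label{lem:quotient}
Let $m\mid n$ and let $(B_i)$ be a diagram of $C_m$-algebras. The quotient map $C_n\to C_m$ induces an isomorphism
\[\bigl(\pi_*\colim_i\bK(C_n\ltimes B_i)\bigr)^\delta\to\bigl(\pi_*\colim_i\bK(C_m\ltimes B_i)\bigr)^\delta,\]
where the two sides are formed using $\mu_n$ and $\mu_m$ respectively.
\end{lem}
\begin{proof}
The spectral projections of the central unitary $t^m$ split the diagram $C_n\ltimes B_i$ into $n/m$ summands. The quotient map is the projection onto the summand where $t^m=1$. The group $\mu_n$ permutes the summands transitively, with stabiliser $\mu_m$. An eigenvector for $\mu_n$ is thus determined by its component in this summand, and that component can be any eigenvector for the restricted character of $\mu_m$.
\end{proof}

We next map the spectra $D_A(X)$ to $\bK(G\ltimes A)$. Consider the linking algebra $Q_A(X)=\cK\bigl((X\ltimes A)\oplus(G\ltimes A)\bigr)$ and the corner homomorphisms
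\begin{equation}\label{eq:zigzag}
C_n\ltimes\Ind_XA\longrightarrow Q_A(X)\longleftarrow G\ltimes A.
\end{equation}
Embeddings of charts and equivariant $*$-homomorphisms induce maps $f$ of Hilbert modules compatible with the inner products. They act on $Q_A(X)$ by $\theta_{\xi,\eta}\mapsto\theta_{f\xi,f\eta}$. If $b$ and $c$ are sections compactly supported in an open subset of $X$ which injects into $X/G$, then the equivariant extension of $bc^*$ acts on $X\ltimes A$ as $\theta_{b,c}$. Such elements span a dense subspace of $\Ind_XA$, and $t\theta_{b,c}=\theta_{tb,c}$. So \eqref{eq:zigzag} is strictly natural in $X$ and $A$.

The right arrow in \eqref{eq:zigzag} is the inclusion of a full corner, so $\bK$ takes it to an equivalence. We obtain a natural map $\colim_XD_A(X)\to\bK(G\ltimes A)$, whose restriction to each $D_A(X)$ induces $\alpha_X$.

\begin{defn}[Cyclic assembly map]
Put $h^n_*(G;A)=\bigl(\pi_*\colim_{\cB_n(G)}D_A\bigr)^\delta$. For $m\mid n$, Lemma \ref{lem:quotient} gives transition maps
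\[h^m_*(G;A)\xleftarrow{\ \cong\ }\Bigl(\pi_*\colim_{X\in\cB_m(G)}\bK(C_n\ltimes\Ind_XA)\Bigr)^\delta\longrightarrow h^n_*(G;A).\]
They are transitive, because quotient maps compose and are natural in $X$. They commute with the maps to $\K_*(G\ltimes A)\otimes\Lambda$, because for $X\in\cB_m(G)$ the left arrow of \eqref{eq:zigzag} factors through $C_m\ltimes\Ind_XA$. The \emph{cyclic assembly map} is the resulting map
\[a\colon h_*(G;A):=\colim_{n\in N_p}h^n_*(G;A)\to\K_*(G\ltimes A)\otimes\Lambda.\]
\end{defn}

\begin{prop}\label{prop:formal}
The cyclic assembly map has the following properties.
\begin{enumerate}[label=(\roman*)]
\item The functor $h_*(G;-)$ and the map $a$ descend to $\KK^G$. The functor is homological, and the algebras for which $a$ is bijective form a localising subcategory.
\item $h_*(G;A)=0$ for $A\in\fN_G$.
\item A correspondence $\Omega\colon G\to H$ induces $\Omega_*\colon h_*(G;\Ind_\Omega B)\to h_*(H;B)$, natural in $B\in\KK^H$, with $a\circ\Omega_*=\alpha_\Omega\circ a$.
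\item If $\Omega$ is a Morita equivalence or an action correspondence, then $a$ is bijective for $(G,\Ind_\Omega B)$ if and only if it is bijective for $(H,B)$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) After applying $\bK$, each term of \eqref{eq:zigzag} takes extensions in $A$ to fibre sequences, preserves countable direct sums and inverts $\KK^G$-equivalences. These properties pass to colimits. So $h_*$ preserves countable sums, inverts $\KK^G$-equivalences and has long exact sequences compatible with $a$. Now apply \ref{K4}, and the five lemma for mapping cone extensions.

(ii) By \ref{K3}, $\Ind_XA\in\fN_{C_n}$. As $C_n$ is itself proper, $\Ind_XA$ is zero in $\KK^{C_n}$. Hence $D_A(X)=0$ for all $X$.

(iii) Write $A=\Ind_\Omega B$ and $X'=X\times_G\Omega$. The functor $X\mapsto X'$ and the isomorphisms $\Ind_XA\cong\Ind_{X'}B$ define $\Omega_*$, which is natural on $\KK^H$ by \ref{K4}. Put
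\[R(X)=\cK\bigl((X'\ltimes B)\oplus(\Omega\ltimes B)\oplus(H\ltimes B)\bigr).\]
By \eqref{eq:composition}, tensoring with $\Omega\ltimes B$ gives a map $Q_A(X)\to R(X)$. There is also a corner inclusion $Q_B(X')\to R(X)$. Both are natural in $X$, and they agree on $C_n\ltimes\Ind_XA$. The map $G\ltimes A\to R(X)$ factors through the constant diagram $R(\emptyset)$, and there it induces $\alpha_\Omega$. Therefore $a\circ\Omega_*$ and $\alpha_\Omega\circ a$ are both induced by the natural zigzag $C_n\ltimes\Ind_XA\to R(X)\leftarrow H\ltimes B$.

(iv) We show that $\alpha_\Omega$ and $\Omega_*$ are bijective. For a Morita equivalence, $\alpha_\Omega$ is invertible by \eqref{eq:composition}, and $X\mapsto X'$ is an equivalence of categories.

For the action correspondence of $Y$, the map $\alpha_\Omega$ comes from the isomorphism $G\ltimes B\cong(G\ltimes Y)\ltimes B$. The functor
\[\varphi\colon\cB_n(G)\to\cB_n(G\ltimes Y),\qquad X\mapsto X\times_{G^0}Y,\]
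preserves pullbacks. A point of $T_n(G\ltimes Y)$ is a pair $(g,y)$ with $g\in T_nG$ and $gy=y$. The points of $\widehat{\varphi(X)}$ over it are the pairs $(x,y)$ with $tx=xg$. So $\cA_{(g,y)}$ is the cofiltered category of Lemma \ref{lem:germs}, and $\Omega_*$ is bijective by Proposition \ref{prop:cofinal} and Lemma \ref{lem:localisation}.
\end{proof}

\begin{prop}\label{prop:domain}
There is an isomorphism
\[h_*(G;C_0(G^0)_p)\cong\pi_*\bigl(\bK(\CC_p)\otimes\Sph(I_{p'}G)\bigr)\otimes\Lambda.\]
For proper $\Omega$, it identifies $\Omega_*\circ h_*(G;f_\Omega\otimes\id)$ with the map induced by $\Sph(I_{p'}\Omega)$.
\end{prop}
\begin{proof}
For an $n$-chart $X$, restrict to the fixed set and then send $t$ to $1$:
\[C_n\ltimes C_0(X/G)_p\to C_n\ltimes C_0(\hat X/G)_p\to C_0(\hat X/G)_p.\]
The kernel of the first map is the algebra of the chart $X\setminus\hat X$, to which Lemma \ref{lem:localisation} applies. The second map is covered by Lemma \ref{lem:quotient} with $m=1$. Hence the composite induces an isomorphism
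\[h^n_*(G;C_0(G^0)_p)\cong\pi_*\Bigl(\colim_{X\in\cB_n(G)}\bK\bigl(C_0(\hat X/G)_p\bigr)\Bigr)\otimes\Lambda.\]
The composite commutes with the quotient maps $C_n\to C_m$, and with pullback along $(X\times_G\Omega)/H\to X/G$. So this isomorphism respects transition maps and proper correspondences. Lemma \ref{lem:unique} gives a natural equivalence $\bK(C_0(Z)_p)\simeq\bK(\CC_p)\otimes\Sph_c(Z)$, and Proposition \ref{prop:inertia} completes the proof.
\end{proof}

\section{Bijectivity of the cyclic assembly map}

We begin with finite groups. For $p$-groups, compare the next lemma with \cite[Theorem 5.1]{IO26}.

\begin{lem}\label{lem:induction}
Let $F$ be a finite group and $N$ an $F$-algebra. Suppose that $\K_*(C\ltimes N)=0$ for each cyclic subgroup $C\leq F$ of order not divisible by $p$. Then $\K_*(F\ltimes(N\otimes\CC_p))\otimes\Lambda=0$.
\end{lem}
\begin{proof}
For $S\leq F$ put $M(S)=\K^S_*(N\otimes\CC_p)$, which is the K-theory of the crossed product by the Green--Julg theorem. It is a module over the representation ring $R(S)$, and $\Ind_S^F(v)\,x=\Ind_S^F(v\Res x)$ for $v\in R(S)$ and $x\in M(F)$. Thus $\Ind_S^FR(S)$ annihilates $M(F)$ whenever $M(S)=0$.

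If $p=0$, Artin's theorem puts a nonzero integer in the sum of the ideals $\Ind_C^FR(C)$ with $C$ cyclic \cite[Chapter 9]{Ser77}. So $M(F)\otimes\Q=0$.

Let $p>0$. By Brauer's theorem, an integer prime to $p$ lies in the sum of the ideals $\Ind_S^FR(S)$, where $S=C\times P$ with $C$ cyclic of order prime to $p$ and $P$ a $p$-group \cite[Chapter 10]{Ser77}. It suffices to show that $M(S)=0$ for such $S$, which we do by induction on $|P|$. For $P=1$ this follows from the hypothesis and the Bockstein sequence.

Otherwise choose a surjection $\chi\colon S\to\mu_p$. Its kernel $S'$ has $M(S')=0$ by induction. Let $S$ act on the plane through $\chi$. The unit circle is a union of cells $S/S'$ and $S/S'\times\mathbb R$, so $\K^S_*(C(S^1)\otimes N\otimes\CC_p)=0$. The exact sequence of the disc and its boundary, together with equivariant Bott periodicity, shows that the Euler class $1-\chi$ acts invertibly on $M(S)$. But $(1-\chi)^p\in pR(S)$ and $p^2M(S)=0$, so it also acts nilpotently. Hence $M(S)=0$.
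\end{proof}

\begin{prop}\label{prop:finite}
For a finite group $F$ and any $F$-algebra $B$, the map $a\colon h_*(F;B_p)\to\K_*(F\ltimes B_p)\otimes\Lambda$ is bijective.
\end{prop}
\begin{proof}
For $g\in T_nF$, let $\varphi(g)$ be the chart $F$ on which $t$ acts as left multiplication by $g$. An arrow $k\colon g\to kgk^{-1}$ acts by left multiplication by $k$, so $\varphi$ is a functor on the groupoid $I_nF$. Each category $\cA_g$ is a contractible groupoid. Proposition \ref{prop:cofinal} and Lemma \ref{lem:localisation} give, for every $F$-algebra $A$,
\begin{equation}\label{eq:finite}
h^n_*(F;A)\cong\Bigl(\pi_*\colim_{g\in I_nF}\bK(C_n\ltimes_gA)\Bigr)^\delta,
\end{equation}
where $t$ acts on $A$ through $g$.

First consider a cyclic group $C$ with $|C|\in N_p$ and the algebra $\CC$. Let $n$ be a multiple of $|C|$. The diagram in \eqref{eq:finite} is constant, and $I_nC$ is a disjoint union of copies of $C$ indexed by $g\in C$. Since $|C|$ is invertible in $\Lambda$, we get
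\[h^n_*(C;\CC)=\bigoplus_{g\in C}\K_*(C^*(C_n))^\delta.\]
This vanishes in odd degrees. In degree zero each summand is free on $\sum_{\lambda\in\mu_n}\lambda[e_\lambda]$, where $e_\lambda$ is the spectral projection of $t$ for $\lambda$. On the summand $g$, the map $a$ is induced by $t\mapsto g$. It sends the generator to $\sum_\chi\chi(g)[e_\chi]$, where $e_\chi\in C^*(C)$ is the minimal projection of the character $\chi$. So the matrix of $a$ is the character table of $C$, which is invertible over $\Lambda$ by the orthogonality relations. By Bott periodicity, $a$ is bijective for $(C,\CC)$.

Now let $C$ range over the cyclic subgroups of $F$ with $|C|\in N_p$. The algebra $C(F/C)$ is induced from $\CC$ along an action correspondence followed by the Morita equivalence $F\ltimes F/C\to C$. By Proposition \ref{prop:formal}(i) and (iv), $a$ is bijective on the localising subcategory $\mathfrak L$ generated by these algebras.

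We have $\KK^F_*(C(F/C),A)\cong\K_*(C\ltimes A)$. These functors preserve countable direct sums and take countable values. Their common kernel on morphisms is therefore a homological ideal which is compatible with countable sums and has enough projectives. The projectives are the retracts of countable sums of the algebras $C(F/C)$ and their suspensions. By \cite[Theorem 3.21]{Mey08}, the projectives of such an ideal generate a subcategory complementary to its contractible objects. So there is an exact triangle
\[B'\to B\to B''\to\Sigma B'\]
with $B'\in\mathfrak L$ and $\K_*(C\ltimes B'')=0$ for all our $C$.

As $B'_p\in\mathfrak L$, it remains to treat $B''_p$. The target of $a$ vanishes by Lemma \ref{lem:induction}. For $g\in T_nF$, Lemma \ref{lem:quotient} gives
\[\K_*(C_n\ltimes_gB''_p)^\delta\cong\K_*(\langle g\rangle\ltimes B''_p)^\delta=0,\]
so the domain vanishes by \eqref{eq:finite}.
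\end{proof}

\begin{thm}\label{thm:assembly}
For every \'etale groupoid $G$ and every $G$-algebra $A$, both maps in
\[h_*(G;A_p)\xleftarrow{\ d_A\otimes\id\ }h_*(G;(LA)_p)\xrightarrow{\ a\ }\K_*(G\ltimes(LA)_p)\otimes\Lambda\]
are isomorphisms.
\end{thm}
\begin{proof}
The cone of $d_A\otimes\id$ lies in $\fN_G$, so the left map is bijective by Proposition \ref{prop:formal}(i) and (ii).

For the right map, Proposition \ref{prop:formal}(i) and \ref{K2} let us replace $LA$ by $\Ind_{G_U}B$, where $B$ is an $F\ltimes U$-algebra. The correspondence $G_U$ is the action correspondence of $G_U/F$ followed by a Morita equivalence $G\ltimes(G_U/F)\to F\ltimes U$. By Proposition \ref{prop:formal}(iv), it suffices to prove bijectivity for $(F\ltimes U,B_p)$. The same statement, applied to the action correspondence $F\to F\ltimes U$, reduces this to $(F,B_p)$. That case is Proposition \ref{prop:finite}.
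\end{proof}

\section{Isomorphisms in topological K-theory}

We can now prove the results stated in the introduction.

\begin{thm}\label{thm:character}
For every \'etale groupoid $G$ and every prime $p$ there are isomorphisms
\begin{align*}
\Ktop_j(G)\otimes\Lambda_0&\cong\bigoplus_{i\in\Z}\Hg_{j+2i}(IG;\Lambda_0),\\
\Ktop_j(G;\Z/p)\otimes\Lambda_p&\cong\pi_j\bigl(\KU/p\otimes\Sph(I_{p'}G)\bigr)\otimes\Lambda_p.
\end{align*}
They identify the maps induced by a proper correspondence $\Omega$ with those induced by $I\Omega$ and $I_{p'}\Omega$ respectively.
\end{thm}
\begin{proof}
Combine Theorem \ref{thm:assembly} for $A=C_0(G^0)$ with Proposition \ref{prop:domain}. For a prime this gives the second isomorphism. For $p=0$ it gives the first, since $\KU\otimes H\Q\simeq\bigoplus_i\Sigma^{2i}H\Q$.

For naturality, put $B=C_0(H^0)$ and consider
\[\Omega_*\circ h_*(G;\tilde f_\Omega\otimes\id)\colon h_*(G;(LA)_p)\to h_*(H;(LB)_p).\]
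By Proposition \ref{prop:formal}(i) and (iii), the maps $a$ carry it to the map induced by $\kappa_\Omega\otimes\id$. By \eqref{eq:lift} and naturality of $\Omega_*$, the maps $d_A$ and $d_B$ carry it to $\Omega_*\circ h_*(G;f_\Omega\otimes\id)$. Proposition \ref{prop:domain} identifies this with the map induced by $\Sph(I_{p'}\Omega)$.
\end{proof}

Extending scalars from $\Lambda_0$ to $\CC$ gives the revised HK conjecture.

\begin{cor}\label{cor:HK}
If the Baum--Connes assembly map of $G$ is rationally bijective, then $\K_j(C^*_r(G))\otimes\CC\cong\bigoplus_{i\in\Z}\Hg_{j+2i}(IG;\CC)$.
\end{cor}

\begin{thm}\label{thm:criterion}
Let $\Omega\colon G\to H$ be a proper \'etale correspondence. Then $\Ktop_*(\Omega)$ is an isomorphism if and only if $\Hg_*(I\Omega;\Q)$ is an isomorphism and $\KU/p\otimes\Sph(I_{p'}\Omega)$ is an equivalence for every prime $p$.
\end{thm}
\begin{proof}
Let $M$ be the K-theory of a cone of $\kappa_\Omega$. We use Theorem \ref{thm:character} and the faithful flatness of $\Lambda_p$ over $\Z_{(p)}$. The rational condition says that $M\otimes\Q=0$. The condition at $p$ says that multiplication by $p$ is bijective on $M$. These all hold if and only if $M=0$.
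\end{proof}

\begin{cor}\label{cor:main}
Let $\Omega\colon G\to H$ be a proper \'etale correspondence, where $G^0$ and $H^0$ have finite covering dimension. Then each of the following statements implies the next.
\begin{enumerate}[label=(\roman*)]
\item $\Hg_*(I_n\Omega;\Z)$ is an isomorphism for every $n\geq1$.
\item $\Hg_*(I\Omega;\Q)$ is an isomorphism, and so is $\Hg_*(I_{p'}\Omega;\F_p)$ for every prime $p$.
\item $\Ktop_*(\Omega)$ is an isomorphism.
\end{enumerate}
If $G$ and $H$ satisfy the Baum--Connes conjecture, then (iii) gives $\K_*(C^*_r(G))\cong\K_*(C^*_r(H))$.
\end{cor}
\begin{proof}
Assume (i). By Propositions \ref{prop:homology} and \ref{prop:inertia}, $H\Z\otimes\Sph(I_{p'}\Omega)$ is an equivalence for $p=0$ and for every prime $p$. Changing coefficients gives (ii).

Assume (ii). Fix a prime $p$, let $E$ be the cofibre of $\Sph(I_{p'}\Omega)$, and let $d$ bound the dimensions of $G^0$ and $H^0$. The orbit space of a $1$-chart of $I_{p'}G$ or $I_{p'}H$ is locally homeomorphic to the unit space of that groupoid, so it has dimension at most $d$. Hence both spectra, and therefore $E$, are $(-d)$-connective. The spectrum $E/p$ is thus bounded below, and its integral homology is $\Hg_*(E;\F_p)=0$. The Hurewicz theorem gives $E/p=0$, so $\KU/p\otimes E=0$. Theorem \ref{thm:criterion} now yields (iii).
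\end{proof}

Applying the Atiyah--Hirzebruch spectral sequence to the bounded below spectrum $\Sph(I_{p'}G)$ gives a further consequence of Theorem \ref{thm:character}.

\begin{cor}
If $G^0$ has finite covering dimension, then for each prime $p$ there is a natural convergent spectral sequence
\[E^2_{s,q}=\Hg_s\bigl(I_{p'}G;\pi_q(\KU/p)\bigr)\otimes\Lambda_p\ \Rightarrow\ \Ktop_{s+q}(G;\Z/p)\otimes\Lambda_p.\]
If every torsion element of the isotropy has $p$-power order, then $I_{p'}G=G$, and the second sheet is given by the mod $p$ homology of $G$ itself.
\end{cor}

We finish by showing that the two hypotheses discussed after Theorem \ref{thmA} are needed.

\begin{example}[The homology of $G$ alone is not enough]\label{ex:torsion}
Hall's universal locally finite group $\Gamma$ is countable, amenable and acyclic \cite{Ber89}. So $1\to\Gamma$ is a homology isomorphism between groups satisfying the Baum--Connes conjecture. As $\Gamma$ contains every finite group, the canonical trace takes every value $1/k$ on $\K_0(C^*_r(\Gamma))$. Hence this group is not isomorphic to $\Z$.
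\end{example}

\begin{example}[Infinite-dimensional unit spaces]\label{ex:dimension}
We use a compactum of the type introduced by Kahn \cite{Kah65}. For an odd prime $p$ and large $k$, the Moore space $M=S^k\cup_pe^{k+1}$ admits a map $\Sigma^{2p-2}M\to M$ inducing an isomorphism in K-theory \cite{Ada66}. Let $Z$ be the inverse limit of the resulting tower of spaces $\Sigma^{j(2p-2)}M$. By continuity, the reduced \v Cech cohomology of $Z$ vanishes, while its reduced K-theory is $\Z/p$ in one parity. View $Z$ as a groupoid consisting of units. The action correspondence $\Omega\colon\mathrm{pt}\to Z$ is proper, and $I_n\Omega=\Omega$ is a homology isomorphism for every $n$. It is not an isomorphism in K-theory.
\end{example}

\end{document}
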